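\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill\mbox{Q.E.D.}\medskip}

\begin{document}
\title{Local equations for orbits of excellent points:\\
a short proof of the second fundamental theorem\\ of Geometric Complexity Theory II}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

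Mulmuley and Sohoni \cite{gct2} proved that the orbit of an excellent point with separable stabilizer is cut out, as a scheme and within an invariant neighbourhood, by equations that can be recognized from their representation type. They call this a second fundamental theorem (SFT). Their proof goes through \'etale slices, Stein spaces, and the approximation of holomorphic functions by polynomials.

We give a short algebraic proof. For a stable point, the theorem follows from Nakayama's lemma and a lifting lemma which rests on complete reducibility. For a partially stable point, it follows from the stable case by inverting one function that is invariant under the opposite unipotent radical.

The lifting lemma also gives their stronger theorem on nonsingular affine varieties, and the stable case of their other main result, a Borel-Weil theorem for orbit closures. We prove that result in full as well. No hypothesis is added to any of these theorems. One bound, printed in \cite{gct2} as a strict inequality, is false in that form; we prove it with ``at most'', which is sharp.

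\section{Main results} \label{smain}

We work over $\C$. Let $V$ be a finite dimensional representation of a connected reductive group $G$. For $v\in P(V)$, fix a nonzero vector $\hat v$ on the line $v$. Write $\Delta_V[v]$ for the closure of $Gv$ in $P(V)$, $I_V[v]\subseteq\C[V]$ for its ideal, and $R_V[v]=\C[V]/I_V[v]$.

The terminology below is that of \cite{gct2}. The point $v$ is {\em stable} if $G\hat v$ is closed in $V$. In that case $H=G_{\hat v}$ is reductive, by Matsushima's theorem \cite{matsushima}: a closed orbit of a reductive group in an affine variety has reductive stabilizers. We say that $H$ {\em characterizes} $v$ if $V^H=\C\hat v$. A stable point with this property is {\em excellent}. The basic example is the determinant form.

\begin{defn}
Let $H\subseteq G$ be reductive. A $G$-module $M$ is {\em $H$-admissible} if $M^H\neq0$. A nontrivial irreducible $H$-module is {\em $G$-separable} if it occurs in an irreducible $G$-module that is not $H$-admissible. The subgroup $H$ is {\em $G$-separable} if this holds for each nontrivial irreducible $H$-module that occurs in a $G$-module.
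\end{defn}

Two families of modules are attached to a stable point $v$. The family $\Sigma_v$ consists of the non-$G_{\hat v}$-admissible $G$-submodules of $\C[V]$. The family $\Pi_v$ consists, for all $d$, of the irreducible $G$-submodules $M\subseteq\C[V]_d$ such that $M^*$ has no $G_v$-submodule isomorphic to $(\C\hat v)^{\otimes d}$. We write $X(\Sigma_v)$ and $X(\Pi_v)$ for their zero schemes in $P(V)$. The notion of an $(R,P)$-stable, or partially stable, point, and the family $\Sigma_v$ for such a point, are recalled in Section~\ref{spartial}.

Here are the two main results of \cite{gct2}, namely its Theorems 2.8 and 2.11. (Statement numbers refer to the arXiv version.)

\begin{theorem}[Borel-Weil for orbit closures] \label{tbw}
\mbox{}

\noindent (a) For stable $v$, the irreducible $G$-modules occurring in $R_V[v]$ are exactly the $G_{\hat v}$-admissible ones.

\noindent (b) For $(R,P)$-stable $v$, the graded $G$-module $R_V[v]$ is determined by the orbit closure of $v$ under a Levi subgroup of $P$, and is related to the orbit closure under $R$ by branching.
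\end{theorem}

The precise form of (b) is Theorem~\ref{tbwpartial}.

\begin{theorem}[SFT for the orbit of an excellent point] \label{tsft}
\mbox{}

\noindent (a) Let $v$ be stable and excellent, with $G_{\hat v}$ $G$-separable. Then $Gv$ has a $G$-invariant open neighbourhood $\Omega\subseteq P(V)$ such that, as schemes,
\[ Gv=\Delta_V[v]\cap\Omega=X(\Sigma_v)\cap\Omega=X(\Pi_v)\cap\Omega. \]

\noindent (b) The corresponding statement for $\Sigma_v$ holds at partially stable points of defect zero.
\end{theorem}

The precise forms are Theorems~\ref{tstable} and \ref{tpartial}. Theorem~\ref{tsft} is the harder of the two results, and is the one whose proof we simplify.

In \cite{gct2}, part (a) is proved by first constructing equations on the normal bundle of the closed orbit. Luna's slice theorem moves them to an analytic neighbourhood of the orbit. They are then extended equivariantly to a Stein space by Cartan's Theorem B and the unitary trick, expanded in power series, and truncated. A last step returns to the Zariski topology. Part (b) is reduced to (a) by studying the collapsing map of a homogeneous projective bundle over $G/P$, using the classical Borel-Weil theorem and the faces of a weight polytope.

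We keep one idea from that proof: separability supplies a nonadmissible module for each irreducible summand of the conormal space. But we place these modules directly in the ideal, as polynomials, so that nothing has to be transported or approximated. For (b), an induction on the nilpotent action of a Lie algebra replaces the geometry of the bundle.

The tools have the following antecedents.
\begin{enumerate}
\item The extension of a covariant from a closed orbit, used in Lemma~\ref{llift}, is well known; see Panyushev \cite{panyushev} and Domokos \cite[Proposition 3.1]{domokos}. Lifting equivariantly and then applying Nakayama's lemma is the method of Bass and Haboush \cite{bh}.
\item The passage from a Levi-stable subvariety of $V^U$ to its $G$-saturation goes back to Kempf \cite{kempf}. L\H{o}rincz \cite[Theorem 1.5]{lorincz} describes generators for the ideal of such a saturation. Our reduction in Section~\ref{ssftpartial} is a local relative of his theorem, and does not use it.
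\item B\"urgisser, Landsberg, Manivel and Weyman \cite{blmw} give an account of Theorem~\ref{tbw} and relate it to collapsing. Its proof was already short, and we claim no new idea for it.
\end{enumerate}
The determinant case of Theorem~\ref{tsft} is restated in \cite[Theorem 14.2]{notes}. We know of no earlier proof of Theorem~\ref{tsft} other than the original one. The conjectures of \cite{gct2}, on the global SFT and on separability for the determinant, are not addressed here.

Section~\ref{sadm} contains the lifting lemma, and Section~\ref{ssftstable} the stable case of the SFT. Section~\ref{spartial} sets up partial stability. Sections~\ref{sbwpartial} and \ref{ssftpartial} treat the partially stable cases of the two theorems. The SFT does not depend on Section~\ref{sbwpartial}.

\subsubsection*{Notation}
All modules are rational, and varieties may be reducible. The irreducible $G$-module of highest weight $\lambda$ is $V_\lambda(G)$, and $\fg$ is the Lie algebra of $G$. In Sections~\ref{sadm} and \ref{ssftstable} the reductive group $G$ need not be connected.

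\section{Admissibility and stability} \label{sadm}

\begin{prop} \label{peval}
For stable $v$, all modules in $\Pi_v$ and $\Sigma_v$ lie in $I_V[v]$.
\end{prop}
\proof
A $G$-submodule $M\subseteq\C[V]_d$ that vanishes at $\hat v$ lies in $I_V[v]$. If $M$ does not vanish there, evaluation at $\hat v$ spans a copy of $(\C\hat v)^{\otimes d}$ in $M^*$. This copy is fixed by $G_{\hat v}$, so $M$ is in neither family. An inhomogeneous member of $\Sigma_v$ is covered too, since its projections to the spaces $\C[V]_d$ are in $\Sigma_v$.
\qed

Now let $X$ be an affine $G$-variety, and $x\in X$ a point with closed orbit. Put $H=G_x$ and $A=\C[X]$, and let $\fm\subseteq A$ be the maximal ideal of $x$.

\begin{lemma}[Lifting] \label{llift}
Let $I\subseteq A$ be a $G$-stable ideal, and $Q$ a finite dimensional $G$-module. Every $H$-map $Q\to I/\fm I$ lifts to a $G$-map $Q\to I$.
\end{lemma}
\proof
Choose a finite dimensional $G$-submodule $E\subseteq I$ that generates $I$. It maps onto $I/\fm I$. As $H$ is reductive, the given map lifts to an $H$-map $\psi:Q\to E$. The rule $gx\mapsto g\psi g^{-1}$ defines an equivariant morphism from $Gx\cong G/H$ to $\Hom(Q,E)$, that is, a $G$-invariant in $\C[Gx]\otimes\Hom(Q,E)$.

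The restriction $A\to\C[Gx]$ is onto, because the orbit is closed. As $G$ is reductive, our invariant lifts to an invariant in $A\otimes\Hom(Q,E)$. This is a $G$-map $Q\to A\otimes E$ whose value at $x$ is $\psi$. Compose it with the multiplication $A\otimes E\to I$. The composite is the desired lift, since $ae\equiv a(x)e \pmod{\fm I}$.
\qed

\begin{cor} \label{cinv}
A $G$-stable ideal $\fa\not\subseteq\fm$ contains a $G$-invariant $\beta$ with $\beta(x)\neq0$.
\end{cor}
\proof
Since $\fa+\fm=A$, evaluation at $x$ identifies $\fa/\fm\fa$ with the trivial module $\C$. Apply the lemma with $Q=\C$.
\qed

\noindent{\bf Proof of Theorem~\ref{tbw} (a):}
Only admissible modules occur, by Proposition~\ref{peval}. Conversely, an admissible irreducible module $Q$ has a nonzero $G_{\hat v}$-map to $\C$. Lemma~\ref{llift}, with $X=V$, $x=\hat v$ and $I=A$, gives a copy of $Q$ in $\C[V]$ that does not vanish at $\hat v$. This copy injects into $R_V[v]$.
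\qed

\section{SFT for the orbit of a stable, excellent point} \label{ssftstable}

We shall use the usual description of the conormal space. If a closed subvariety $C\subseteq X$ has ideal $I$, and $C$ and $X$ are both nonsingular at $x$, then $I$ is generated at $x$ by part of a regular system of parameters. Hence $f\mapsto df_x$ gives an isomorphism
\begin{equation} \label{econormal}
I/\fm I\;\cong\;(T_xX/T_xC)^*.
\end{equation}

The next statement is Theorem 7.4 of \cite{gct2}.

\begin{theorem} \label{tstable}
Let $v\in P(V)$ be stable. Assume that $H=G_{\hat v}$ characterizes $v$ and is $G$-separable. Then there are irreducible, non-$H$-admissible $G$-submodules $M_i\subseteq\C[V]_{d_i}$, $1\le i\le r$, with $r\le\codim(Gv,P(V))$, and a homogeneous $G$-invariant $\beta$ with $\beta(\hat v)\ne0$, such that
\[ \beta\, I_V[v]\subseteq (M_1,\dots,M_r)\subseteq I_V[v]
\qquad\mbox{and}\qquad Gv=\Delta_V[v]\cap\{\beta\neq0\}. \]
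\end{theorem}
\proof
Put $I=I_V[v]$ and $x=\hat v$, and let $C\subseteq V$ be the affine cone of $\Delta_V[v]$. The set $O=\C^*G\hat v$ is a dense orbit of $\C^*\times G$ in $C$, so it is open in $C$ and nonsingular. By (\ref{econormal}),
\[ I/\fm I\cong\bigl(V/(\C\hat v+\fg\hat v)\bigr)^*. \]
This $H$-module has dimension $\codim(Gv,P(V))$. It has no nonzero invariants, because $V^H=\C\hat v$. So it is a direct sum $N_1\oplus\dots\oplus N_s$ of nontrivial irreducible $H$-modules, all occurring in $V^*$.

By separability, each $N_j$ is the image of an $H$-map $Q_j\to I/\fm I$, where $Q_j$ is an irreducible, nonadmissible $G$-module. Lift these maps to $G$-maps $Q_j\to I$ by Lemma~\ref{llift}, and split the lifts into homogeneous components. We get homogeneous, irreducible, nonadmissible submodules of $I$ whose images span $I/\fm I$. These images are $H$-submodules of a module of length $s$. So some $r\le s$ of the modules, say $M_1,\dots,M_r$, suffice to span it. Let $J\subseteq I$ be the ideal that they generate.

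By Nakayama's lemma, the annihilator $\fa$ of $I/J$ is not contained in $\fm$. Nor is the ideal $\fb$ of the closed set $C\setminus O$. Thus $\fa\fb$ is a homogeneous $G$-stable ideal not contained in $\fm$. By Corollary~\ref{cinv} it contains an invariant, and so a homogeneous invariant $\beta$, with $\beta(\hat v)\neq 0$. The first assertion holds because $\beta\in\fa$, and the second because $\beta\in\fb$.
\qed

\noindent{\bf Proof of Theorem~\ref{tsft} (a):}
Each $M_i$ belongs to both $\Sigma_v$ and $\Pi_v$. By Proposition~\ref{peval}, the ideal generated by either family lies between $J$ and $I$. All these ideals agree on $\Omega=\{\beta\ne0\}$.
\qed

\noindent{\bf Remark 1:}
Theorems 7.4 and 7.5 of \cite{gct2} say that $r$ is {\em less than} the codimension. The proof there uses one module for each irreducible summand of the conormal space, and so gives the same bound $s$ as ours. This bound is less than the codimension unless all the summands are one dimensional. Strictness can fail. Let $G=\C^*$ act on $\C^{c+1}$ with weights $0,1,\dots,1$, and let $\hat v$ have weight $0$. Then $H=G$, and all the hypotheses hold. The orbit is a point of codimension $c$, and every irreducible module contributes a single equation. So $c$ modules are needed.

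\medskip
\noindent{\bf Remark 2:}
Only the separability of $N_1,\dots,N_s$ was used, and this much is necessary for $\Sigma_v$ to define the orbit locally. Indeed, if $\Sigma_v$ generates $I$ at $\hat v$, then it spans $I/\fm I$, so each $N_j$ occurs in an irreducible member of $\Sigma_v$.

\medskip
In \cite{gct2}, Theorem~\ref{tstable} is deduced from a more general result, Theorem 7.5 there, in which the stabilizer need not characterize the point. We have not needed it, but it follows from the same lemma. We use the fact that the fixed locus $X^H$ of a reductive group in a nonsingular affine variety is nonsingular, with $T_x(X^H)=(T_xX)^H$ \cite{fogarty}. (An $H$-equivariant section of $\fm\to\fm/\fm^2$ gives formal coordinates at $x$ in which $H$ acts linearly.)

\begin{theorem} \label{tgeneral}
Let $X$ be a nonsingular affine $G$-variety, and $x\in X$ a point with closed orbit and stabilizer $H$. Put $\Theta=\fg x+(T_xX)^H$ and $N=T_xX/\Theta$. Assume that every irreducible summand of $N^*$ is $G$-separable. Then there are irreducible, non-$H$-admissible $G$-submodules $M_1,\dots,M_r\subseteq\C[X]$, with $r\le\dim N$, and a $G$-invariant $\beta$ with $\beta(x)\ne0$, such that on $\{\beta\neq0\}$ the zero scheme of the $M_i$ is nonsingular and equal to $G\cdot X^H$. Moreover, $\dim N$ is the codimension of $G\cdot X^H$ at $x$.
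\end{theorem}
\proof
Let $I$ be the ideal of $Gx$. By (\ref{econormal}), $N^*\subseteq(T_xX/\fg x)^*=I/\fm I$. Write each irreducible summand in a decomposition of $N^*$ as the image of an irreducible nonadmissible $G$-module, and apply Lemma~\ref{llift}. This gives modules $M_i\subseteq I$, one for each summand, whose differentials at $x$ span exactly $N^*$. Their zero scheme $Z$ is $G$-stable, and $T_xZ=\Theta$.

Evaluation at a point of $X^H$ is an $H$-invariant functional on $M_i$, and hence is zero. So the action defines a morphism $\mu:G\times X^H\to Z$. Its source is nonsingular, and its differential at $(1,x)$ is onto $\Theta$. The image of the component through $(1,x)$ therefore has dimension at least $\dim\Theta$, so $\dim_xZ\ge\dim T_xZ$. It follows that $Z$ is nonsingular at $x$, of codimension $\dim N$, and that $\mu$ is smooth at $(1,x)$.

Smooth morphisms are open, so $G\cdot X^H$ contains a nonsingular open neighbourhood of $x$ in $Z$. Let $O$ be the union of its $G$-translates. Corollary~\ref{cinv}, applied to the ideal of $Z\setminus O$, gives an invariant $\beta$ with $\beta(x)\neq0$ and
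\[ Z\cap\{\beta\ne0\}\subseteq O\subseteq G\cdot X^H\subseteq Z. \]
These inclusions prove the theorem.
\qed

\section{Partial stability} \label{spartial}

From now on $G$ is connected. Let $P=KU$ be a parabolic subgroup, with unipotent radical $U$ and Levi subgroup $K=TL$. Here $T$ is the connected centre of $K$, and $L$ is its derived group. Highest weights are taken for a Borel subgroup of $P$ and a maximal torus of $K$. Let $U^-$ be the opposite unipotent radical, and $\fu,\fu^-$ the Lie algebras of $U,U^-$. Fix a one-parameter subgroup $\tau$ of $T$ whose weights on $\fu$ are positive. Its weights on $\fu^-$ are then negative.

\begin{defn} \label{dpartial}
Let $R\subseteq K$ be a reductive subgroup. A point $v\in P(V)$ is {\em $(R,P)$-stable} if $R\hat v$ is closed and $U\subseteq G_v\subseteq P$. We then write $W$ and $Y$ for the linear spans of $K\hat v$ and $R\hat v$.

For such $v$, the family $\Sigma_v$ consists, for all $d$, of the $G$-submodules $M\subseteq\C[V]_d$ that violate at least one of these conditions:
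\begin{enumerate}
\item[(A1)] $(M^*)^U$ and $\Sym^dW$ have an irreducible $K$-module in common;
\item[(A2)] $(M^*)^U$ contains a nonzero $R_{\hat v}$-invariant.
\end{enumerate}
\end{defn}

A unipotent group has no nontrivial characters, so $U$ fixes $\hat v$, and $W\subseteq V^U$. The SFT of \cite{gct2} concerns the defect zero case $L\subseteq R\subseteq K$.

We need some standard highest weight theory (cf.\ \cite[Theorem 5.104]{knapp}), and include the proof.

\begin{lemma} \label{lweights}
Let $M$ be a finite dimensional $G$-module.
\begin{enumerate}
\item If $M=V_\lambda(G)$, then $M^U=V_\lambda(K)$, and this is the highest $\tau$-weight space of $M$. Likewise, $M^{U^-}$ is the lowest $\tau$-weight space.
\item The natural pairing makes $(M^*)^U$ dual to $M^{U^-}$.
\item If $E\subseteq M^U$ is a $K$-submodule, and $E'$ is the $G$-module that it generates, then $(E')^U=E$. The same holds with $U^-$ in place of $U$.
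\end{enumerate}
\end{lemma}
\proof
A highest weight vector for $K$ in $M^U$ is a highest weight vector for $G$. So for irreducible $M$ we have $M^U=V_\lambda(K)$. The highest $\tau$-weight space is nonzero, $K$-stable and killed by $\fu$, so it equals $M^U$. The case of $U^-$ is symmetric. This proves 1, and 2 follows on each irreducible summand.

If $E$ in 3 is irreducible, its highest weight vector generates an irreducible $G$-module, and 1 applies. The general case follows because, by complete reducibility, taking $U$-invariants commutes with sums of $G$-submodules.
\qed

\section{Borel-Weil for a partially stable point} \label{sbwpartial}

Let $\Delta_W[v]$ and $R_W[v]$ refer to the $K$-orbit of $v$ in $P(W)$, and $R_Y[v]$ to its $R$-orbit in $P(Y)$. Write $\Gamma_V(d)$ and $\Gamma_W(d)$ for the spaces of sections of ${\cal O}(d)$ on $\Delta_V[v]$ and $\Delta_W[v]$. The following is Theorem 9.2 of \cite{gct2}.

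\begin{theorem} \label{tbwpartial}
Let $v$ be $(R,P)$-stable, and $d\ge0$.
\begin{enumerate}
\item We have $R_W[v]_d^*=(R_V[v]_d^*)^U$. Thus all highest weights of the $K$-module $R_W[v]_d^*$ are dominant for $G$, and $V_\lambda(K)$ has the same multiplicity there as $V_\lambda(G)$ has in $R_V[v]_d^*$.
\item The multiplicity of $V_\lambda(G)$ in $\Gamma_V(d)^*$ is at most that of $V_\lambda(K)$ in $\Gamma_W(d)^*$. If $\Delta_W[v]$ is projectively normal, then so is $\Delta_V[v]$, and equality holds.
\item Each irreducible $K$-module occurring in $R_W[v]_d$ contains an irreducible $R$-module occurring in $R_Y[v]_d$. Each irreducible $R$-module occurring in $R_Y[v]_d$ arises in this way.
\item The irreducible $R$-modules occurring in $R_Y[v]$ are exactly the $R_{\hat v}$-admissible ones.
\end{enumerate}
\end{theorem}
\proof
1. Inside $\Sym^dV$, the spaces $R_V[v]_d^*$ and $R_W[v]_d^*$ are the spans of $G\hat v^d$ and $K\hat v^d$. The latter is fixed by $U$ and generates the former. Apply Lemma~\ref{lweights}.

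2. The set $U^-Kv=U^-Pv$ is dense in $\Delta_V[v]$. So restriction embeds $\Gamma_V(d)^{U^-}$ in $\Gamma_W(d)$, and dualizing gives the inequality.

For normality we use the familiar conductor argument. Put $S=R_V[v]$. By 1, restriction is an isomorphism of algebras $S^{U^-}\cong R_W[v]$; suppose this ring is normal. The action of $G$ extends to the normalization $S'$ of $S$. The conductor $\{a\in S: aS'\subseteq S\}$ is a nonzero $G$-module, so it contains a $U^-$-invariant $a\ne0$. For $f\in(S')^{U^-}$ we have $af^n\in S^{U^-}$ for all $n\geq 0$. Hence $f$ lies in the fraction field of the Noetherian ring $S^{U^-}$ and is integral over that ring. So $f\in S$. A $G$-module is generated by its $U^-$-invariants, and therefore $S'=S$.

On a projectively normal variety, the sections of ${\cal O}(d)$ form the degree $d$ part of the coordinate ring \cite[Exercise II.5.14]{hartshorne}. Equality now follows from 1.

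3. The restriction $R_W[v]_d\to R_Y[v]_d$ is an $R$-equivariant surjection. It kills no nonzero $K$-submodule, since a $K$-submodule vanishing at $\hat v$ vanishes on $K\hat v$. Both assertions follow by complete reducibility.

4. This is Theorem~\ref{tbw} (a) for $R$ acting on $Y$.
\qed

Statements 1, 3 and 4 together give Theorem 9.1 of \cite{gct2}. Namely, if an irreducible $G$-module $M$ occurs in $R_V[v]_d$, then $M^{U^-}$ occurs in $R_W[v]_d$ and contains an $R_{\hat v}$-admissible irreducible $R$-module occurring in $R_Y[v]_d$. Every admissible irreducible $R$-module is obtained in this way from some $M$ and $d$.

\section{SFT for the orbit of a partially stable, excellent point} \label{ssftpartial}

The precise form of Theorem~\ref{tsft} (b) is Theorem 12.1 of \cite{gct2}:

\begin{theorem} \label{tpartial}
Let $V$ be irreducible, and let $v\in P(V)$ be $(R,P)$-stable, with $L\subseteq R\subseteq K$. Assume that $R_{\hat v}$ is $R$-separable and characterizes $v$ in $P(W)$. Then $Gv$ has a $G$-invariant open neighbourhood $\Omega\subseteq P(V)$ in which it is closed and is the zero scheme of $\Sigma_v$.
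\end{theorem}
\proof
Put $A=\C[V]$ and $I=I_V[v]$, and let $J$ be the ideal generated by $\Sigma_v$.

First, $J\subseteq I$. Indeed, suppose that a $G$-submodule $M\subseteq A_d$ does not vanish at $\hat v$. The projection $\Sym^dV=A_d^*\to M^*$ carries $\Sym^dW$ into $(M^*)^U$, and it carries $\hat v^d$ to a nonzero $R_{\hat v}$-invariant. So $M$ satisfies both (A1) and (A2).

By Lemma~\ref{lweights}, $W=V^U$ is an irreducible $K$-module, and is the highest $\tau$-weight space of $V$. Call this weight $a$. The projection $V\to W$ along the other weight spaces identifies $\C[W]$ with a subalgebra of $A$. Under this identification, $\C[W]_d$ is the weight space of $A_d$ for the lowest weight $-da$. In particular, $\C[W]\subseteq A^{U^-}$. Also $K=TR$, and $T$ acts on $W$ by scalars. So every $R$-submodule of $\C[W]_d$ is a $K$-submodule.

Let $I_W\subseteq\C[W]$ be the homogeneous ideal of $Rv$. Theorem~\ref{tstable}, applied to $R$ acting on $W$, gives a homogeneous $\beta\in\C[W]$ with $\beta(\hat v)\neq0$, and $R$-submodules $E_i\subseteq\C[W]_{d_i}$ without nonzero $R_{\hat v}$-invariants, such that $\beta I_W\subseteq(E_1,\dots,E_r)$. By Lemma~\ref{lweights}, the $G$-module $M_i$ generated by $E_i$ has $(M_i^*)^U\cong E_i^*$. So $M_i$ violates (A2). Hence $E_i\subseteq J$, and $\beta I_W\subseteq J$.

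Next we show that
\begin{equation} \label{ekill}
\beta\, I^{U^-}\subseteq J.
\end{equation}
It suffices to consider $M^{U^-}$ for an irreducible $G$-submodule $M\subseteq I_d$. If $\tau$ has weight $-da$ on $M^{U^-}$, then $M^{U^-}\subseteq\C[W]\cap I\subseteq I_W$, and the previous paragraph applies. Otherwise the weight of $\tau$ on $(M^*)^U$ differs from its weight $da$ on $\Sym^dW$. Then $M$ violates (A1), so $M\subseteq J$. This proves (\ref{ekill}).

Let $D=I/J$. By complete reducibility $I^{U^-}$ maps onto $D^{U^-}$, so $\beta$ kills $D^{U^-}$. Since $\beta$ is $U^-$-invariant, multiplication by $\beta$ commutes with $\fu^-$. We claim that, for $f\in D$ and $k\ge0$,
\[ (\fu^-)^kf=0\quad\Longrightarrow\quad\beta^kf=0. \]
The case $k=0$ is trivial. For $k\ge1$ and any $\xi\in\fu^-$, induction gives $\xi(\beta^{k-1}f)=\beta^{k-1}(\xi f)=0$. Thus $\beta^{k-1}f\in D^{U^-}$, and $\beta^kf=0$, as claimed.

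Every $f\in D$ lies in a finite dimensional $G$-submodule, on which $\fu^-$ lowers $\tau$-weights. So $(\fu^-)^kf=0$ for some $k$. By the claim, $I$ and $J$ agree after $\beta$ is inverted. Both ideals are $G$-stable, so they define the same subscheme of the open set $G\cdot\{\beta\neq0\}\subseteq P(V)$, which contains $Gv$. Remove the closed set $\Delta_V[v]\setminus Gv$ from this open set to obtain $\Omega$.
\qed

\noindent{\bf Remark:}
The irreducibility of $V$ may be replaced by the assumption that $G_{\hat v}$ characterizes $v$ in $P(V)$. In that case $\hat v$ lies in one irreducible summand $V_0$ of $V$, and no other summand $V'$ is isomorphic to $V_0$. Then $(V')^U\not\cong W$, so the linear forms $(V')^*$ violate (A1). Thus $\Sigma_v$ contains the equations of $P(V_0)$, and the theorem applies to $V_0$.

\end{document}
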